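\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{{\sf E}}
\newcommand{\EP}{\mathcal{P}}
\newcommand{\T}{{\sf T}}
\newcommand{\Rs}{\mathbb{R}}
\newcommand{\Av}{\mathbf{A}}\newcommand{\Bv}{\mathbf{B}}
\newcommand{\Cv}{\mathbf{C}}\newcommand{\Dv}{\mathbf{D}}
\newcommand{\Gv}{\mathbf{G}}\newcommand{\Iv}{\mathbf{I}}
\newcommand{\Nv}{\mathbf{N}}\newcommand{\Qv}{\mathbf{Q}}
\newcommand{\Rv}{\mathbf{R}}\newcommand{\Sv}{\mathbf{S}}
\newcommand{\Tv}{\mathbf{T}}\newcommand{\Wv}{\mathbf{W}}
\newcommand{\Xv}{\mathbf{X}}\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\Zv}{\mathbf{Z}}\newcommand{\Lv}{\boldsymbol{\Lambda}}

\begin{document}

\title{A Sharp Vector Costa Entropy-Power Inequality\\ and Its Extension to Log-Concave Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
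\maketitle

\begin{abstract}
The vector Costa entropy-power inequality (EPI) of Liu, Liu, Poor and Shamai is known to hold when its matrix parameter commutes with the noise covariance, and to fail in general. This paper gives the optimal homogeneous inequality for an arbitrary pair of noise covariances and determines exactly when the original one is valid. It then removes the Gaussian assumption: a transport argument extends Courtade's strong EPI, which contains the commuting case, to memoryless log-concave noise with finite Fisher information. The best constant is found for every such noise. It is the product of the entropy powers of the noise and of its score. Finally, the ordering hypothesis in the extremal inequality of Liu \emph{et al.} is shown to be necessary. As an application, Gaussian signaling is strictly suboptimal on a two-antenna compound wiretap channel.
\end{abstract}

\begin{IEEEkeywords}
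Entropy-power inequality (EPI), extremal entropy inequality, information-theoretic security, log-concave noise, monotone transport
\end{IEEEkeywords}

\section{Introduction}

Many converse theorems for Gaussian networks rest on the entropy-power inequality (EPI) of Shannon \cite{Sha} and Stam \cite{Sta}. Write
\[
\EP(\Xv):=\frac{1}{2\pi e}\exp\left[\frac2n h(\Xv)\right]
\]
for the entropy power of a random $n$-vector $\Xv$. The EPI says that $\EP(\Xv+\Zv)\ge\EP(\Xv)+\EP(\Zv)$ for independent summands. When $\Zv$ is Gaussian with covariance $\Nv\succ0$, Costa \cite{Cos} proved the stronger statement
\[
\EP(\Xv+\sqrt a\,\Zv)\ge(1-a)\EP(\Xv)+a\EP(\Xv+\Zv),\qquad 0\le a\le1 .
\]

Motivated by broadcasting with confidential messages, Liu, Liu, Poor and Shamai \cite[Theorem~1]{LLPS} proposed a version with a symmetric matrix parameter $0\preceq\Av\preceq\Iv$:
\begin{equation}
\EP(\Xv+\Av^{\frac12}\Zv)\ge|\Iv-\Av|^{\frac1n}\EP(\Xv)+|\Av|^{\frac1n}\EP(\Xv+\Zv). \label{eq:LLPS}
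\end{equation}
Courtade, Han and Wu \cite{CHW} found a counterexample to \eqref{eq:LLPS}. They also showed that it is true if $\Av$ commutes with $\Nv$, which covers its applications in \cite{LLPS}. The commuting case is a consequence of Courtade's strong EPI \cite{Cou}: if $\Wv$ is Gaussian and independent of $\Xv$, $\Yv=\Xv+\Wv$, and $\Xv\to\Yv\to V$ is a Markov chain, then
\begin{equation}
\EP(\Yv)\,e^{-\frac2nI(\Xv;V)}\ge\EP(\Wv)+\EP(\Xv)\,e^{-\frac2nI(\Yv;V)}. \label{eq:Cou}
\end{equation}

Two questions remain. What should replace \eqref{eq:LLPS} when the matrices do not commute? And what survives when the noise is not Gaussian? Our first result answers the former. The setting of \eqref{eq:LLPS} is $\Nv'=\Av^{\frac12}\Nv\Av^{\frac12}$.

\begin{theorem}[Sharp vector Costa EPI]\label{thm:sharp}
Let $\Zv$ and $\Zv'$ be Gaussian $n$-vectors with arbitrary covariances $\Nv\succ0$ and $\Nv'\succeq0$. Let $a_1,\dots,a_n$ be the eigenvalues of $\Nv^{-1}\Nv'$, and put
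\[
\Av_\theta:=\mathrm{diag}\bigl(\min\{a_1,\theta\},\dots,\min\{a_n,\theta\}\bigr).
\]
For every $\Xv$ independent of $(\Zv,\Zv')$,
\begin{equation}
\EP(\Xv+\Zv')\ge\max_{0\le\theta\le1}\left\{|\Iv-\Av_\theta|^{\frac1n}\EP(\Xv)+|\Av_\theta|^{\frac1n}\EP(\Xv+\Zv)\right\}. \label{eq:sharp}
\end{equation}
If some $a_i<1$, then for each $r\in(0,1)$ there is a sequence of Gaussian vectors $\Xv$ along which $\EP(\Xv)/\EP(\Xv+\Zv)\to r$ and the ratio of the two sides of \eqref{eq:sharp} tends to $1$.
\end{theorem}

Thus no continuous homogeneous function of $\EP(\Xv)$ and $\EP(\Xv+\Zv)$ gives a better bound. (If all $a_i\ge1$, then \eqref{eq:sharp} only says that more noise increases entropy.) In the commuting case, \eqref{eq:LLPS} is the term $\theta=1$. Even there \eqref{eq:sharp} is strictly stronger for $r$ near $1$, unless $\Av$ is a multiple of $\Iv$. Theorem~\ref{thm:sharp} follows from the commuting case by a short truncation argument. The extremality of Gaussian vectors in it can also be extracted from \cite[Theorem~2]{LLPS}; the closed form is what we add.

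The second question requires a different method, and it is the subject of our main result. Call $\Wv$ \emph{admissible} if it is an invertible linear image of a vector with independent coordinates, each having a log-concave density that is absolutely continuous on $\Rs$ and has finite Fisher information. Nondegenerate Gaussian vectors are admissible. Let $\rho:=-\nabla\log p_{\Wv}$ be the score of $\Wv$, and define
\[
c(\Wv):=\EP(\Wv)\,\EP(\rho(\Wv)).
\]

\begin{theorem}[Strong EPI for log-concave noise]\label{thm:lc}
Let $\Wv$ be admissible and independent of $\Xv$, and let $\Yv=\Xv+\Wv$. For every $V$ with $\Xv\to\Yv\to V$,
\begin{equation}
\EP(\Yv)\,e^{-\frac2nI(\Xv;V)}\ge\EP(\Wv)+c(\Wv)\,\EP(\Xv)\,e^{-\frac2nI(\Yv;V)}. \label{eq:lc}
\end{equation}
For every admissible $\Wv$, the constant $c(\Wv)$ is the largest one for which \eqref{eq:lc} holds for all $\Xv$ and $V$. Moreover $c(\Wv)\le1$, with equality if and only if $\Wv$ is Gaussian.
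\end{theorem}

For example, $c(\Wv)=(e/\pi)^2\approx0.749$ for independent logistic coordinates, and $c(\Wv)=0$ for independent Laplace coordinates. Courtade \cite{Cou} raised the question whether \eqref{eq:Cou} holds for non-Gaussian noise, and expected that it does not. Theorem~\ref{thm:lc} shows that it fails for \emph{every} non-Gaussian admissible noise, and supplies the correct inequality.

The proofs in \cite{Cos} and \cite{LLPS} differentiate along a Gaussian perturbation, and the proof in \cite{Cou} uses the rotation argument of Geng and Nair \cite{GN}. Both methods need Gaussian noise. We use quantile maps instead, borrowing from Rioul's proof of the classical EPI \cite{Rio} the idea of rotating two Gaussianized variables. The additional ingredient is a Hardy inequality, which controls how fast the posterior quantiles of the input move with the output. The passage to $n$ dimensions uses the two-sided conditioning of Csisz\'ar and K\"orner \cite{CK}. The bound $c(\Wv)\le1$ is not new: it is the inverse logarithmic Sobolev inequality of Artstein-Avidan, Klartag, Sch\"utt and Werner \cite{AKSW}.

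Section~\ref{sec:sum} states the consequences of these theorems, together with a result on unordered noise covariances and its application to secrecy. Sections~\ref{sec:sharp}, \ref{sec:lc} and \ref{sec:ord} contain the proofs of the three theorems. Section~\ref{sec:con} lists what remains open.

\section{Summary of Main Results}\label{sec:sum}

Logarithms are natural. The vectors $\Xv,\Wv,\Wv'$ always have finite second moments, and Gaussian noises have mean zero. Auxiliary variables $U,V$ take values in standard Borel spaces. If a vector has no density, its entropy is $-\infty$ and its entropy power is $0$. The standard normal density and distribution function are $\gamma$ and $\Phi$, and $H_b(\lambda):=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$.

\subsection{Consequences for the Vector Costa EPI}

Inequality \eqref{eq:LLPS} is trivial for singular $\Av$. All other cases are decided by the following corollary, proved in Appendix~\ref{app:iff}. In particular, the sufficient condition of \cite{CHW} is necessary when $0\prec\Av\prec\Iv$.

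\begin{corollary}\label{cor:iff}
Let $0\prec\Av\preceq\Iv$. If $|\Iv-\Av|>0$, then \eqref{eq:LLPS} holds for all $\Xv$ if and only if $\Av\Nv=\Nv\Av$. If $|\Iv-\Av|=0$, it holds for all $\Xv$ if and only if $\Av^{\frac12}\Nv\Av^{\frac12}\preceq\Nv$.
\end{corollary}

Next, take $V=\Xv+\Wv+\Wv'$ in Theorem~\ref{thm:lc}. Then $I(\Xv;V)=h(V)-h(\Wv+\Wv')$ and $I(\Yv;V)=h(V)-h(\Wv')$. Multiplying \eqref{eq:lc} by $\EP(V)$ gives a Costa inequality in which neither noise increment need be Gaussian. For Gaussian $\Wv$ it is due to Courtade \cite{Cou}.

\begin{corollary}\label{cor:three}
If $\Xv,\Wv,\Wv'$ are independent and $\Wv$ is admissible, then
\begin{equation}
\EP(\Xv+\Wv)\,\EP(\Wv+\Wv')\ge c(\Wv)\,\EP(\Wv')\,\EP(\Xv)+\EP(\Wv)\,\EP(\Xv+\Wv+\Wv'). \label{eq:three}
\end{equation}
\end{corollary}

\subsection{Unordered Noise Covariances and the Compound Wiretap Channel}

In Theorem~\ref{thm:sharp} the vector $\Xv$ itself is noiseless. One may ask whether Gaussian vectors remain extremal when all the terms carry arbitrary noises. Let $\Zv_0,\dots,\Zv_K$ be Gaussian with covariances $\Nv_k\succ0$, let $(\mu_1,\dots,\mu_K)$ be a probability vector, and let $\Sv\succ0$. Consider the inequality
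\begin{equation}
\sum_{k=1}^K\mu_kh(\Xv+\Zv_k|U)-h(\Xv+\Zv_0|U)\le\max_{0\preceq\Bv\preceq\Sv}\left[\sum_{k=1}^K\frac{\mu_k}{2}\log|\Bv+\Nv_k|-\frac12\log|\Bv+\Nv_0|\right] \label{eq:ext}
\end{equation}
for all $(\Xv,U)$ independent of the noises with $\E[\Xv\Xv^\T]\preceq\Sv$.

If $\Nv_1\preceq\dots\preceq\Nv_K$, then \cite[Theorem~2]{LLPS} bounds the left side by the bracket evaluated at any Karush-Kuhn-Tucker point of the program on the right. (Its proof uses \eqref{eq:LLPS} only for diagonal matrices.) A maximizer is such a point, so \eqref{eq:ext} holds. The ordering cannot be weakened.

\begin{theorem}\label{thm:ord}
Suppose that $\Nv_1-\Nv_2$ is indefinite. Let $0<\mu<1$ and $\Nv_0=\mu\Nv_1+(1-\mu)\Nv_2$. There is an $\Xv$ such that
\begin{equation}
\mu h(\Xv+\Zv_1)+(1-\mu)h(\Xv+\Zv_2)>h(\Xv+\Zv_0), \label{eq:viol}
\end{equation}
whereas every Gaussian $\Xv$ satisfies the opposite strict inequality. Consequently, given $\Nv_1,\dots,\Nv_K$, inequality \eqref{eq:ext} holds for all $\Nv_0$, $(\mu_k)$ and $\Sv$ if and only if $\Nv_1,\dots,\Nv_K$ are totally ordered by $\preceq$.
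\end{theorem}

So Costa's concavity fails, for some $\Xv$, along \emph{every} segment of noise covariances with an indefinite direction. It fails for the entropy itself, and hence for the entropy power. For the Hessian of the entropy in the noise covariance, see Payar\'o and Palomar \cite{PP}.

For an application, consider the compound wiretap channel $\Yv_k=\Xv+\Zv_k$ with legitimate receivers $k=1,2$, eavesdropper $k=0$, and
\begin{equation}
\Nv_1=\begin{bmatrix}1&1/2\\1/2&1\end{bmatrix},\qquad \Nv_2=\begin{bmatrix}1&-1/2\\-1/2&1\end{bmatrix},\qquad\Nv_0=\Iv. \label{eq:ch}
\end{equation}
Wiretap coding \cite{LKPS} achieves the secrecy rate
\[
R_s(V,\Xv):=\min_{k=1,2}I(V;\Yv_k)-I(V;\Yv_0)
\]
for any $V\to\Xv\to(\Yv_0,\Yv_1,\Yv_2)$. Structured signaling is known to help when a compound wiretap channel has many states \cite{Khi}. Appendix~\ref{app:wt} shows that two receivers and one eavesdropper are enough.

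\begin{corollary}\label{cor:wt}
On the channel \eqref{eq:ch}, every jointly Gaussian pair $(V,\Xv)$, of any power, has $R_s\le\frac12\log\frac43$. Some non-Gaussian $V=\Xv$ of finite power has $R_s>\frac12\log\frac43$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

An invertible linear map multiplies all entropy powers by the same factor. We may therefore assume that $\Nv=\Iv$ and $\Nv'=\mathrm{diag}(a_1,\dots,a_n)$.

\emph{Step 1--The inequality.} If some $a_i=0$, the right side of \eqref{eq:sharp} equals $\EP(\Xv)$ and the claim is clear. Otherwise fix $\theta\in(0,1)$, and let $\Wv$ and $\Wv'$ be independent Gaussian vectors with covariances $\Av_\theta$ and $\Iv-\Av_\theta$. Since $\Av_\theta\preceq\Nv'$, we have $\EP(\Xv+\Zv')\ge\EP(\Xv+\Wv)$. The Gaussian case of \eqref{eq:three} gives
\[
\EP(\Xv+\Wv)\ge|\Iv-\Av_\theta|^{\frac1n}\EP(\Xv)+|\Av_\theta|^{\frac1n}\EP(\Xv+\Zv).
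\]
The values $\theta=0,1$ follow by continuity.

\emph{Step 2--Sharpness.} Let $\Xv$ be Gaussian with covariance $\mathrm{diag}(t_i/(1-t_i))$, where $0<t_i<1$. Then
\begin{equation}
\frac{\EP(\Xv)}{\EP(\Xv+\Zv)}=\prod_it_i^{\frac1n},\qquad
\frac{\EP(\Xv+\Zv')}{\EP(\Xv+\Zv)}=\prod_i\bigl[a_i+(1-a_i)t_i\bigr]^{\frac1n}. \label{eq:gauss}
\end{equation}
We allow $t_i=1$ as a limit. If some $a_j=0$, take $t_j=r^n$ and $t_i=1$ for $i\ne j$. Both ratios equal $r$, which matches the term $\theta=0$ in \eqref{eq:sharp}.

If all $a_i>0$, put $b_i=\min\{a_i,\theta\}$ and
\[
t_i=\frac{b_i(1-\theta)}{\theta(1-b_i)}\in(0,1].
\]
Then $a_i+(1-a_i)t_i=b_i/\theta$ for every $i$. Hence
\[
|\Iv-\Av_\theta|^{\frac1n}\prod_it_i^{\frac1n}+|\Av_\theta|^{\frac1n}=\frac{|\Av_\theta|^{\frac1n}}{\theta}=\prod_i\bigl[a_i+(1-a_i)t_i\bigr]^{\frac1n},
\]
which is equality in \eqref{eq:sharp}. The ratio $\prod_it_i^{1/n}$ is continuous in $\theta\in(0,1)$ and equals $1$ for small $\theta$. It tends to $0$ as $\theta\uparrow1$, because some $a_i<1$. It therefore takes every value $r\in(0,1)$.

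\section{Proof of Theorem~\ref{thm:lc}}\label{sec:lc}

\emph{Step 1--Reduction.} Both \eqref{eq:lc} and $c(\Wv)$ are invariant when the same invertible linear map is applied to $\Xv$ and $\Wv$. We may thus assume that the coordinates $W_i$ are independent, with densities $w_i=e^{-\varphi_i}$ and $\varphi_i$ convex. The Markov property gives
\[
I(\Xv;\Yv|V)=h(\Yv)-h(\Wv)-I(\Xv;V),
\]
so \eqref{eq:lc} is equivalent to
\begin{equation}
e^{\frac2nI(\Xv;\Yv|V)}\ge1+\kappa,\qquad \kappa:=\EP(\Xv)\,\EP(\rho(\Wv))\,e^{-\frac2nI(\Yv;V)}. \label{eq:goal}
\end{equation}
This is trivial if $\kappa=0$. In Steps 2--4 we therefore assume that $h(\Xv)$, $h(\rho(\Wv))$ and $I(\Yv;V)$ are finite.

Second derivatives of convex and concave functions are understood almost everywhere (a.e.). Since $\varphi_i'(W_i)$ has a density, the change of variables for the monotone map $\varphi_i'$ shows that $\varphi_i''>0$ a.e. on $\{w_i>0\}$. It also shows that $\log\varphi_i''(W_i)$ is integrable and that
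\begin{equation}
h(\rho(\Wv))=h(\Wv)+\sum_{i=1}^n\E\log\varphi_i''(W_i). \label{eq:cov}
\end{equation}

\emph{Step 2--A Hardy inequality.} Let $L(u):=\gamma(\Phi^{-1}(u))$ for $0<u<1$.

\begin{lemma}\label{lem:hardy}
If $m$ is concave and positive on $(0,1)$, then
\[
\int_0^1\frac{-m''(u)}{m(u)}\,L(u)^2\,du\le1 .
\]
Equality is possible only if $m$ is a constant multiple of $L$.
\end{lemma}

\begin{IEEEproof}
The measure $-dm'$ dominates $-m''\,du$. Integrating by parts between two points $\alpha<\beta$ at which $m$ is differentiable, we obtain
\[
\int_\alpha^\beta\frac{-m''}{m}L^2\,du\le\left[-\frac{m'}{m}L^2\right]_\alpha^\beta+\int_\alpha^\beta(L')^2\,du-\int_\alpha^\beta\Bigl(L'-\frac{m'}{m}L\Bigr)^2du .
\]
Concavity and positivity give $|m'(u)|/m(u)\le1/\min\{u,1-u\}$. Also $L(u)=L(1-u)=O(u\sqrt{\log(1/u)})$ as $u\downarrow0$. The boundary terms therefore vanish as $\alpha\downarrow0$ and $\beta\uparrow1$. Finally $L'=-\Phi^{-1}$, so $\int_0^1(L')^2du=1$. Equality forces $L'/L=m'/m$ a.e.
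\end{IEEEproof}

\emph{Step 3--The scalar inequality.} The next lemma is the core of the proof.

\begin{lemma}\label{lem:scalar}
Let $w=e^{-\varphi}$ be an absolutely continuous log-concave density on $\Rs$, with $\varphi''>0$ a.e. on $\{w>0\}$. Let $(X,Y)$ have joint density $f(x)g(y)w(y-x)$, where $f,g\ge0$ and $f$ is integrable. Assume that $(X,Y)$ has finite second moments and finite entropy, and that $\log\varphi''(Y-X)$ is integrable. Then for every $\lambda\in(0,1)$,
\begin{equation}
I(X;Y)\ge\lambda\bigl[h(X,Y)+\E\log\varphi''(Y-X)-\log2\pi e\bigr]+\tfrac12H_b(\lambda). \label{eq:scalar}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $q=f*w$, a continuous function. Where $q(y)>0$, put
\[
p(x|y)=\frac{f(x)w(y-x)}{q(y)},\qquad F(x,y)=\int_{-\infty}^xp(t|y)\,dt .
\]
Let $F_Y$ be the distribution function of $Y$. The variables
\[
\xi:=\Phi^{-1}(F(X,Y))\quad\text{and}\quad\eta:=\Phi^{-1}(F_Y(Y))
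\]
are independent and standard normal. Hence $\zeta:=\sqrt\lambda\,\xi-\sqrt{1-\lambda}\,\eta$ is standard normal too.

Since $w$ is absolutely continuous and unimodal, $w'$ is integrable. So for each $x$ the function $F(x,\cdot)$ is locally absolutely continuous on $\{q>0\}$. Its derivative is a.e. equal to $-M(x,y)$, where
\[
M(x,y):=\int_{-\infty}^x\bigl[\varphi'(y-t)-s(y)\bigr]p(t|y)\,dt,\qquad s(y):=\int\varphi'(y-t)\,p(t|y)\,dt .
\]
We construct two positive random variables of mean at most one. The first is obtained by fixing $Y$, and the second by fixing $X$.

Fix $y$ outside a null set, and let $x_y(\cdot)$ be the quantile function of $p(\cdot|y)$. Then $M(x,y)=m_y(F(x,y))$, where
\[
m_y(u):=\int_0^u\bigl[\varphi'(y-x_y(v))-s(y)\bigr]dv .
\]
The integrand is nonincreasing and has integral zero over $(0,1)$. Thus $m_y$ is concave and vanishes at $0$ and $1$. Moreover,
\[
-m_y''(u)=\frac{\varphi''(y-x_y(u))}{p(x_y(u)|y)}>0\quad\text{for a.e. }u,
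\]
so $m_y>0$ on $(0,1)$. Given $Y$, the variable $F(X,Y)$ is uniform. Lemma~\ref{lem:hardy} therefore gives
\begin{equation}
\E[R_1]\le1,\qquad R_1:=\frac{\varphi''(Y-X)\,\gamma(\xi)^2}{p(X|Y)\,M(X,Y)} . \label{eq:R1}
\end{equation}

Now fix $x$ such that $f$ has positive mass in every one-sided neighborhood of $x$. This holds for $X$ almost surely. Given $X=x$, the variable $Y$ lies in the interval
\[
\{y:\ w(y-x)>0,\ 0<F_Y(y)<1\},
\]
on which $q>0$ and $0<F(x,y)<1$. On this interval $\zeta$ is a locally absolutely continuous function of $y$, and
\[
\Delta:=-\frac{\partial\zeta}{\partial y}=\sqrt\lambda\,\frac{M(x,y)}{\gamma(\xi)}+\sqrt{1-\lambda}\,\frac{p_Y(y)}{\gamma(\eta)}\ge0\quad\text{a.e.}
\]
Since $\zeta$ is monotone in $y$, we have $\int\gamma(\zeta)\Delta\,dy\le1$. Writing $p(y|x)$ for the conditional density of $Y$, we obtain
\begin{equation}
\E[R_2]\le1,\qquad R_2:=\frac{\gamma(\zeta)\,\Delta}{p(Y|X)} . \label{eq:R2}
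\end{equation}

The weighted inequality of arithmetic and geometric means gives
\[
\Delta\ge e^{H_b(\lambda)/2}\left[\frac{M}{\gamma(\xi)}\right]^{\lambda}\left[\frac{p_Y(Y)}{\gamma(\eta)}\right]^{1-\lambda}.
\]
The factor $M$ then cancels in the product $R_1^\lambda R_2$:
\[
\log(R_1^\lambda R_2)\ge\frac{H_b(\lambda)}2+\log\frac{\gamma(\zeta)}{p(Y|X)}+\lambda\log\frac{\varphi''(Y-X)\gamma(\xi)}{p(X|Y)}+(1-\lambda)\log\frac{p_Y(Y)}{\gamma(\eta)} .
\]
The left side is at most $\lambda(R_1-1)+(R_2-1)$, whose mean is nonpositive by \eqref{eq:R1} and \eqref{eq:R2}. Every term on the right is integrable. Each of $\log\gamma(\xi)$, $\log\gamma(\eta)$ and $\log\gamma(\zeta)$ has mean $-\frac12\log2\pi e$. Taking expectations,
\[
0\ge\tfrac12H_b(\lambda)+h(Y|X)-(1-\lambda)h(Y)+\lambda\bigl[h(X|Y)+\E\log\varphi''(Y-X)-\log2\pi e\bigr].
\]
This is \eqref{eq:scalar}.
\end{IEEEproof}

\emph{Step 4--Passing to $n$ dimensions.} Because $I(\Yv;V)<\infty$, for almost every $v$ the law of $\Yv$ given $V=v$ has a density $g_v$ with respect to the law of $\Yv$. Given $V=v$, the pair $(\Xv,\Yv)$ then has density
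\begin{equation}
p_{\Xv}(\mathbf x)\,g_v(\mathbf y)\prod_{k=1}^nw_k(y_k-x_k). \label{eq:joint}
\end{equation}
Furthermore,
\begin{equation}
h(\Xv,\Yv|V)=h(\Xv)+h(\Wv)-I(\Yv;V) \label{eq:hV}
\end{equation}
is finite. By the chain rule and the finiteness of second moments, all conditional entropies below are finite as well.

Let $T_i:=(X_{>i},Y_{<i},V)$. To find the law of $(X_i,Y_i)$ given $T_i$, we integrate \eqref{eq:joint} over $x_{<i}$ and $y_{>i}$. The result is
\[
\left[\int p_{\Xv}(\mathbf x)\prod_{k<i}w_k(y_k-x_k)\,dx_{<i}\right]\left[\int g_v(\mathbf y)\prod_{k>i}w_k(y_k-x_k)\,dy_{>i}\right]w_i(y_i-x_i).
\]
The first bracket does not involve $y_i$ and is integrable in $x_i$. The second does not involve $x_i$. Hence Lemma~\ref{lem:scalar} applies for almost every value of $T_i$. Averaging over $T_i$, summing over $i$, and using \eqref{eq:cov}, we get
\begin{equation}
\sum_iI(X_i;Y_i|T_i)\ge\lambda\Bigl[\sum_ih(X_i,Y_i|T_i)+h(\rho(\Wv))-h(\Wv)-n\log2\pi e\Bigr]+\frac n2H_b(\lambda). \label{eq:sum}
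\end{equation}

To evaluate the sums, put $I_{ij}:=I(X_i;Y_j|X_{>i},Y_{<j},V)$ and $D:=\sum_{i>j}I_{ij}\ge0$. If $i<j$, no factor of \eqref{eq:joint} involves both $x_{\le i}$ and $y_{\ge j}$, so $I_{ij}=0$. The chain rule now gives
\begin{align*}
\sum_iI(X_i;Y_i|T_i)&=\sum_{i,j}I_{ij}-D=I(\Xv;\Yv|V)-D,\\
\sum_ih(X_i|T_i)&=h(\Xv|V)-\sum_iI(X_i;Y_{<i}|X_{>i},V)=h(\Xv|V)-D,\\
\sum_jh(Y_j|T_j)&=h(\Yv|V)-\sum_jI(X_{>j};Y_j|Y_{<j},V)=h(\Yv|V)-D .
\end{align*}
It follows that $\sum_ih(X_i,Y_i|T_i)=h(\Xv,\Yv|V)-D$. Substituting these identities and \eqref{eq:hV} into \eqref{eq:sum} yields
\[
I(\Xv;\Yv|V)\ge\frac n2\bigl[\lambda\log\kappa+H_b(\lambda)\bigr]+(1-\lambda)D .
\]
At $\lambda=\kappa/(1+\kappa)$ the bracket equals $\log(1+\kappa)$. This proves \eqref{eq:goal}, and hence \eqref{eq:lc}.

\emph{Step 5--Optimality of the constant.} Let $\Wv$ be any admissible vector, and suppose that \eqref{eq:lc} always holds with $c'$ in place of $c(\Wv)$. Let $\psi:\Rs^n\to\Rs^n$ be smooth and compactly supported. Let $\Gv,\Gv'$ be standard Gaussian vectors, independent of each other and of $\Wv$. Take
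\[
\Xv=\epsilon\Gv,\qquad V=\psi(\Yv)+\sigma\Gv',
\]
and write $J:=\E\|\rho(\Wv)\|^2$ and $d:=\E\|\rho(\Wv)-\psi(\Wv)\|^2$.

De Bruijn's identity and the decrease of Fisher information under convolution \cite{Sta} give $I(\Xv;\Yv)\le\epsilon^2J/2$. Integrating by parts, first in $\Gv$ and then in $\Wv$, we have as $\epsilon\downarrow0$
\[
\E[\Xv^\T\psi(\Yv)]=\epsilon^2\,\E[\mathrm{div}\,\psi(\Yv)]=\epsilon^2\,\E[\rho(\Wv)^\T\psi(\Wv)]+o(\epsilon^2).
\]
Therefore
\[
\E\|\Xv-\epsilon^2V\|^2=n\epsilon^2-\epsilon^4(J-d-n\sigma^2)+o(\epsilon^4).
\]
Since $\Xv$ is Gaussian, the maximum-entropy bound on $h(\Xv|V)$ gives
\[
I(\Xv;V)\ge\frac n2\log\frac{n\epsilon^2}{\E\|\Xv-\epsilon^2V\|^2}=\frac{\epsilon^2}2(J-d-n\sigma^2)+o(\epsilon^2).
\]
Hence $I(\Xv;\Yv|V)\le\frac12\epsilon^2(d+n\sigma^2)+o(\epsilon^2)$. On the other hand, $\EP(\Xv)=\epsilon^2$ and $e^{-\frac2nI(\Yv;V)}=\sigma^2/\EP(V)$. The assumed inequality, written in the form \eqref{eq:goal}, thus implies
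\[
c'\le\EP(\Wv)\,\EP(V)\Bigl[1+\frac{d}{n\sigma^2}+o(1)\Bigr].
\]
Entropy is upper semicontinuous under mean-square convergence, because relative entropy with respect to a Gaussian law is weakly lower semicontinuous. Let $\epsilon\downarrow0$, then let $\psi\to\rho$ in $L^2(p_{\Wv})$, and finally let $\sigma\downarrow0$. We obtain $c'\le\EP(\Wv)\EP(\rho(\Wv))=c(\Wv)$.

\emph{Step 6--The size of the constant.} Since $c(\Wv)=\prod_ic(W_i)^{1/n}$, it suffices to treat a scalar $W$ with density $w=e^{-\varphi}$ and $c(W)>0$. Let $x(\cdot)$ be its quantile function, and put $m(u)=w(x(u))$. Then $m'(u)=-\varphi'(x(u))$, so $m$ is concave, and $-m''(u)=\varphi''(x(u))/w(x(u))$. By \eqref{eq:cov}, Jensen's inequality and Lemma~\ref{lem:hardy},
\[
\tfrac12\log c(W)=2h(W)+\E\log\varphi''(W)-\log2\pi e=\int_0^1\log\frac{-m''L^2}{m}\,du\le0 .
\]
If equality holds, then $x'=1/m$ is proportional to $1/L=(\Phi^{-1})'$, so $W$ is Gaussian. Conversely, a Gaussian $W$ has $c(W)=1$ by direct calculation. This completes the proof.

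\section{Proof of Theorem~\ref{thm:ord}}\label{sec:ord}

The assertion about Gaussian $\Xv$ is the strict concavity of $\log|\cdot|$. To prove \eqref{eq:viol}, we perturb the uniform law on a torus and then lift it to $\Rs^n$. A periodic perturbation is also used in \cite{ZFGW}, to refute the log-convexity of Fisher information along the heat flow.

\emph{Step 1--Choosing coordinates.} Let $\Dv=\Nv_1-\Nv_2$. Choose eigenvectors $\mathbf e_\pm$ of $\Dv$, scaled so that $\mathbf e_\pm^\T\Dv\mathbf e_\pm=\pm1$. Put $\mathbf v_1=s(\mathbf e_++\mathbf e_-)$ and $\mathbf v_2=s(\mathbf e_+-\mathbf e_-)$ with $s>0$. Then
\[
\mathbf v_1^\T\Dv\mathbf v_1=\mathbf v_2^\T\Dv\mathbf v_2=0,\qquad \mathbf v_1^\T\Dv\mathbf v_2\ne0.
\]
Complete these vectors to a basis and use the coordinates $x_j=\mathbf v_j^\T\mathbf x$. This shifts all three entropies equally.

In the new coordinates, $\Nv_0,\Nv_1,\Nv_2$ have the same $(1,1)$ entry $\nu_1$ and the same $(2,2)$ entry $\nu_2$. Their $(1,2)$ entries satisfy $t_1\ne t_2$ and $t_0=\mu t_1+(1-\mu)t_2$. Taking $s$ small, we may assume that $|t_k|\le\frac12$.

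\emph{Step 2--A violation on the torus.} For small $\delta>0$, let $\Tv$ have the density
\[
(2\pi)^{-n}\Bigl[1+\delta(\cos x_1+\cos x_2)+\frac{\delta^2}4\cos x_1\cos x_2\Bigr]\quad\text{on }[-\pi,\pi)^n .
\]
Let $\Tv_k\in[-\pi,\pi)^n$ be $\Tv+\Zv_k$ reduced modulo $2\pi\mathbb Z^n$. Put $\alpha=e^{-\nu_1/2}$ and $\beta=e^{-\nu_2/2}$. The density of $\Tv_k$ is $(2\pi)^{-n}(1+\delta r_1+\delta^2r_2)$, where
\[
r_1=\alpha\cos x_1+\beta\cos x_2,\qquad r_2=\frac{\alpha\beta}8\bigl[e^{-t_k}\cos(x_1+x_2)+e^{t_k}\cos(x_1-x_2)\bigr].
\]
Writing $\langle\cdot\rangle$ for the average over the cube, we have $\langle r_1\rangle=\langle r_2\rangle=\langle r_1r_2\rangle=0$ and
\[
\langle r_2^2\rangle=\frac{\alpha^2\beta^2}{64}\cosh2t_k,\qquad\langle r_1^2r_2\rangle=\frac{\alpha^2\beta^2}{8}\cosh t_k .
\]
Use the expansion $(1+r)\log(1+r)=r+\frac{r^2}2-\frac{r^3}6+\frac{r^4}{12}+O(|r|^5)$. Since $r_1$ does not depend on $k$, it gives
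\[
h(\Tv_k)=C(\delta)+\frac{\delta^4\alpha^2\beta^2}{128}\bigl(8\cosh t_k-\cosh2t_k\bigr)+O(\delta^5),
\]
where $C(\delta)$ does not depend on $k$. On $[-\frac12,\frac12]$, the function $8\cosh t-\cosh2t$ has second derivative at least $8-4\cosh1>0$. It is strictly convex there, so we can fix $\delta$ such that
\begin{equation}
\mu h(\Tv_1)+(1-\mu)h(\Tv_2)>h(\Tv_0). \label{eq:torus}
\end{equation}

\emph{Step 3--Lifting to $\Rs^n$.} Let $\Lv\in\mathbb Z^n$ be independent of $\Tv$ and the noises, with mass function $p_{\Lv}(\mathbf z)\propto\exp(-\|\mathbf z\|^2/2\tau^2)$. Set $\Xv=\Tv+2\pi\Lv$, and write $\Tv+\Zv_k=\Tv_k+2\pi\Cv_k$ with $\Cv_k\in\mathbb Z^n$. Then
\[
h(\Xv+\Zv_k)=h(\Tv_k)+H(\Lv+\Cv_k|\Tv_k).
\]
Since $\Lv$ is centered and independent of $(\Tv_k,\Cv_k)$,
\[
H(\Lv)\le H(\Lv+\Cv_k|\Tv_k)\le-\E\log p_{\Lv}(\Lv+\Cv_k)=H(\Lv)+\frac{\E\|\Cv_k\|^2}{2\tau^2}.
\]
The law of $\Cv_k$ does not depend on $\tau$. For large $\tau$, therefore, \eqref{eq:torus} implies \eqref{eq:viol}.

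Finally, if $\Nv_1,\dots,\Nv_K$ are not totally ordered, some two of them have an indefinite difference. Put weight $\frac12$ on each of these two, and let $\Nv_0$ be their average. Take $\Xv$ as above, $U$ constant, and $\Sv=\E[\Xv\Xv^\T]$. The left side of \eqref{eq:ext} is then positive and the right side is negative. The converse direction is \cite[Theorem~2]{LLPS}, as explained in Section~\ref{sec:sum}.

\section{Conclusions}\label{sec:con}

For Gaussian noise, we have found the optimal homogeneous form of the vector Costa EPI, the exact range of validity of the original form, and the exact ordering condition for the associated extremal inequality. For admissible log-concave noise, the stronger inequality of Courtade holds with an explicit constant that is optimal for each noise law.

Two questions are not settled here. First, our proof of \eqref{eq:lc} needs noise coordinates that are independent after a linear map. We do not know whether \eqref{eq:lc} holds for every log-concave $\Wv$ in $\Rs^n$ with finite Fisher information, although Step~5 shows that no larger constant is possible there. Second, the optimality of $c(\Wv)$ concerns \eqref{eq:lc} and not its special case \eqref{eq:three}. We do not know whether $c(\Wv)$ can be replaced by $1$ in \eqref{eq:three}.

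\appendices

\section{Proof of Corollary~\ref{cor:iff}}\label{app:iff}

Let $\Qv=\Nv^{-\frac12}\Av^{\frac12}\Nv^{\frac12}$. For $\Nv'=\Av^{\frac12}\Nv\Av^{\frac12}$, the numbers $a_i$ of Theorem~\ref{thm:sharp} are the eigenvalues of $\Qv\Qv^\T$. In particular $\prod_ia_i=|\Av|$, and $\Nv'\preceq\Nv$ means that all $a_i\le1$. If $\Av$ and $\Nv$ commute, the $a_i$ are the eigenvalues of $\Av$. In both cases of the corollary, sufficiency is therefore the term $\theta=1$ of \eqref{eq:sharp}.

Conversely, suppose that \eqref{eq:LLPS} holds for all $\Xv$. Take $t_i=\epsilon c_i$ in \eqref{eq:gauss}, with arbitrary $c_i>0$. Comparing the terms of first order in $\epsilon$ gives
\[
\frac1n\sum_ic_i\frac{1-a_i}{a_i}\ge\left(\frac{|\Iv-\Av|}{|\Av|}\prod_ic_i\right)^{\frac1n}.
\]
The left side is nonnegative for all positive $c_i$, so all $a_i\le1$. This settles the case $|\Iv-\Av|=0$.

If $|\Iv-\Av|>0$, take the infimum of the left side subject to $\prod_ic_i=1$. This gives $\prod_i(1-a_i)\ge|\Iv-\Av|$. The matrix $\Qv$ is similar to $\Av^{\frac12}$, so it is orthogonally similar to a real triangular matrix $\Rv$ whose diagonal entries are the eigenvalues of $\Av^{\frac12}$. Hadamard's inequality for $\Iv-\Rv\Rv^\T\succeq0$ yields
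\[
\prod_i(1-a_i)=|\Iv-\Rv\Rv^\T|\le\prod_i\Bigl(1-\sum_jR_{ij}^2\Bigr)\le\prod_i(1-R_{ii}^2)=|\Iv-\Av| .
\]
Equality must hold throughout, and the common value is positive. Hence $\Rv$ is diagonal and $\Qv$ is symmetric. This says that $\Av^{\frac12}\Nv=\Nv\Av^{\frac12}$, so $\Av$ and $\Nv$ commute.

\section{Proof of Corollary~\ref{cor:wt}}\label{app:wt}

The matrices \eqref{eq:ch} already have the form obtained in Step~1 of Section~\ref{sec:ord}, with $\mu=\frac12$. The law of the vector $\Xv$ constructed there is invariant under $x_1\mapsto-x_1$, and this reflection exchanges $\Nv_1$ and $\Nv_2$. Hence $h(\Yv_1)=h(\Yv_2)>h(\Yv_0)$, and
\[
R_s(\Xv,\Xv)=h(\Yv_1)-h(\Yv_0)+\tfrac12\log\tfrac43>\tfrac12\log\tfrac43 .
\]

Now let $(V,\Xv)$ be jointly Gaussian. Let $\Sv$ be the covariance of $\Xv$, and $\Bv$ its conditional covariance given $V$. Bounding the minimum in $R_s$ by the average gives $R_s\le\Gamma(\Sv)-\Gamma(\Bv)$, where
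\[
\Gamma(\Bv):=\frac14\log\frac{|\Bv+\Nv_1|\,|\Bv+\Nv_2|}{|\Bv+\Iv|^2}.
\]
Concavity of $\log|\cdot|$ gives $\Gamma(\Sv)\le0$. Put $d=|\Bv+\Iv|$ and $b=B_{12}$. Since $\Bv\succeq0$, we have $d\ge1+2|b|$. Therefore
\[
|\Bv+\Nv_1|\,|\Bv+\Nv_2|=\Bigl(d-\frac14\Bigr)^2-b^2\ge\frac34d^2-\frac3{16}\ge\frac9{16}d^2 .
\]
Thus $\Gamma(\Bv)\ge\frac12\log\frac34$, and so $R_s\le\frac12\log\frac43$.

\end{document}
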